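\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{{\bf All higher symmetries of the equations of plane steady gas flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We find all higher symmetries and local conservation laws of the equations of plane steady irrotational gas flows. The pressure may be any positive analytic function of the density that has a positive derivative and grows at least linearly and at most polynomially. The symmetries are exhausted by the infinite series constructed by Kaptsov and by superposition in the hodograph plane. The same is true for transonic van der Waals gases and, with exactly two exceptions, for polytropic gases. An explicit gas with additional symmetries shows that the upper bound on the growth cannot be omitted.

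\section{Introduction}

Higher symmetries are a standard tool in the study of differential equations, and their theory is presented in the monographs \cite{Ibragimov,Olver}. Point symmetries can usually be computed directly \cite{Ovs}, and a recursion operator may then give an infinite series of higher ones. It is much harder to decide whether such a series contains all the symmetries, because the defining equations must be solved in every order.

Kaptsov \cite{Kap1} constructed an infinite series of symmetries of plane steady irrotational gas flows. He linearized the equations by the hodograph transformation and iterated the rotation operator. One-dimensional flows are treated in the same way in \cite{Kap2}. These papers do not determine whether other symmetries exist. For the steady equations, Chirkunov and Medvedev \cite{CM} found all conservation laws of order zero and a class of conservation laws of order one. Symmetries of the minimal surface equation, which corresponds to the Chaplygin gas, were studied in \cite{KM}. Higher symmetries of one-dimensional gas dynamics are considered in \cite{Shem,Sheftel}. Descriptions in all orders are known for the Klein--Gordon equation \cite{OP} and for an isothermal model that reduces to it \cite{OBPS}. The linear equation in \cite{OP,OBPS} has constant coefficients. For steady flows it contains an arbitrary function and changes type.

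In this paper we determine the symmetries of all orders, with no assumption of linearity or polynomiality. The main result is Theorem 1. It says that Kaptsov's series and the superposition of solutions give all higher symmetries, provided that the pressure $p(\rho)$ is analytic, $p>0$, $p'>0$, and $\varepsilon\rho\le p\le\rho^N$ for large $\rho$. Theorem 2 deals with polytropic and van der Waals gases, and its corollary lists the conservation laws of all orders. Theorem 3 gives a gas with $\ln p\sim C\sqrt{\rho}$ that has symmetries outside the series.

The method is to continue a symmetry analytically in the square of the speed. The sonic state and the stagnation state together force the symmetry to be a trigonometric polynomial in the flow angle. Its nonzero harmonics are then excluded by their growth at infinity.

\section{Symmetries of a linear system}

Consider the system
\begin{equation}\label{Lin}
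U_t=\mathcal A U,\qquad \mathcal A=A_1\partial+A_0,\qquad
A_1=\begin{pmatrix}0&-K\\1&0\end{pmatrix},\quad
A_0=\begin{pmatrix}-K&0\\0&-1\end{pmatrix}.
\end{equation}
Here $U=(X,Y)^T$ depends on $t$ and $\theta$, $\partial=\partial/\partial\theta$, and $K$ is a real analytic function of $\zeta=e^{2t}$ on an interval $\mathcal I\subset(0,\infty)$. The variables $t$, $\theta$ and $U_j=\partial^jU$, $j\ge0$, are free coordinates on the prolonged system. The total derivatives in these coordinates are denoted by $D_t$ and $D_\theta$. All considerations are local, and functions are defined on products of intervals.

\medskip\noindent
{\bf Definition 1.} A higher symmetry of (\ref{Lin}) is a smooth vector function $F(t,\theta,U,\dots,U_m)$ such that
\begin{equation}\label{Def}
D_tF=A_1D_\theta F+A_0F .
\end{equation}
An operator symmetry is a matrix operator $S=\sum_{j=0}^mS_j(t,\theta)\partial^j$ such that $S_t=[\mathcal A,S]$.

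\medskip
These are the usual notions \cite{Olver,Kap1}, written after the derivatives with respect to $t$ have been eliminated. Operator symmetries form an associative algebra that contains $\partial$. If $S$ is a real operator symmetry, then $SU$ is a higher symmetry. In terms of the coefficients, with $S_{-1}=0$, the equation for $S$ reads
\begin{gather}
\partial_tS_j=A_1\,\partial_\theta S_j+[A_0,S_j]+[A_1,S_{j-1}],\qquad 0\le j\le m,\label{Ev}\\
[A_1,S_m]=0.\label{Con}
\end{gather}

We allow complex coefficients. We call $S$ {\it quasipolynomial} if the entries of the matrices $S_j$ are finite sums of terms $a(t)\theta^le^{in\theta}$, where $l\ge0$ is an integer and $n\in\mathbb C$. For such an operator, (\ref{Ev}) is a finite linear system of ordinary differential equations for the functions $a$. Its coefficients are affine in $K$, and $\partial_t=2\zeta\partial_\zeta$. Therefore a quasipolynomial symmetry can be continued analytically along any path in $\mathbb C\setminus\{0\}$ along which $K(\zeta)$ can be continued. The equations (\ref{Ev}), (\ref{Con}) are preserved by the continuation.

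\medskip\noindent
{\bf Definition 2.} The function $K$ is called transonic if it extends holomorphically to a connected open set $\Omega\subset\mathbb C$ containing $\mathcal I$, the point $0$ and a point $\zeta_*$, with
$$K(0)=1,\qquad K(\zeta_*)=0 .$$

In gas dynamics these two points are the stagnation state and the sonic state. Let $\mathfrak S_n$ denote the space of operator symmetries of the form $e^{in\theta}R(t,\partial)$.

\medskip\noindent
{\bf Proposition 1.} Let $K$ be transonic. Then every quasipolynomial symmetry is a finite sum of elements of the spaces $\mathfrak S_n$ with $n\in\mathbb Z$. If $e^{in\theta}R$ is a nonzero symmetry, then the determinant of the leading coefficient of $R$ is a nonzero constant. Each nonzero space $\mathfrak S_n$ has the form $S^{(n)}\mathbb C[\partial]$ for one operator $S^{(n)}$, and $\mathfrak S_0=\mathbb C[\partial]$.

\medskip\noindent
{\it Proof.} The equations (\ref{Ev}), (\ref{Con}) do not mix different exponents $n$. So it suffices to consider a nonzero symmetry
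$$S=e^{in\theta}\sum_{l=0}^d\theta^lR_l(t,\partial),\qquad R_d\ne0 .$$
Let $m$ be its order. By (\ref{Con}) we have $S_m=\alpha I+\beta A_1$, where $\alpha,\beta$ are the entries of the first column of $S_m$. Multiply (\ref{Ev}) for $j=m$ by $I$ and by $A_1$, and take traces. The commutators contribute nothing, and $A_1^2=-KI$. This gives
\begin{equation}\label{ab}
\alpha_t=-K\beta_\theta,\qquad K\beta_t+\tfrac12K_t\beta=K\alpha_\theta .
\end{equation}

Fix a point $\zeta_1\in\mathcal I$ with $K(\zeta_1)\ne0$. Join it to $\zeta_*$ by a path $\Gamma$ in $\Omega\setminus\{0\}$ that meets no zero of $K$ before its end. Choose a branch of $\sqrt K$ along $\Gamma$ and put
$$s=\int_{\zeta_*}^{\zeta}\sqrt K\,\frac{d\zeta}{2\zeta}.$$
By (\ref{ab}), the functions $\alpha\pm i\sqrt K\beta$ are annihilated by $\partial_s\mp i\partial_\theta$. Hence
\begin{equation}\label{phi}
\alpha\pm i\sqrt K\beta=\varphi_\pm(\theta\pm is),
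\end{equation}
where each $\varphi_\pm(\theta)$ is $e^{in\theta}$ times a polynomial. The functions $\alpha,\beta$ are holomorphic at $\zeta_*$, and $\sqrt K$ vanishes there. Letting $\zeta\to\zeta_*$ along $\Gamma$, we get $\varphi_+=\varphi_-$. Denote this function by $\varphi$. It is nonzero because $S_m\ne0$.

Now continue (\ref{phi}) along another path. Go from $\zeta_1$ to a point near $0$, avoiding $0$ and the zeros of $K$. Go once around $0$, return to $\zeta_1$ by the same route, and then follow $\Gamma$. Since $K(0)=1$, the loop preserves the branch of $\sqrt K$ and adds $\pm\pi i$ to $s$. At the end of the path the two left sides of (\ref{phi}) coincide again, so that
$$\varphi(\theta+\pi)=\varphi(\theta-\pi).$$
It follows that $n\in\mathbb Z$ and $\varphi=\kappa e^{in\theta}$ with a constant $\kappa\neq0$. Thus
\begin{equation}\label{Lead}
S_m=\kappa e^{in\theta}E_n(t),\qquad E_n=\cosh(ns)\,I+i\,\frac{\sinh(ns)}{\sqrt K}\,A_1,\qquad \det E_n=1 .
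\end{equation}
The matrix $E_n$ depends neither on $S$ nor on $m$.

Suppose that $d\ge1$. The map $S\mapsto[\partial,S]-inS$ preserves symmetries and lowers $d$ by one. We may therefore assume that $S=e^{in\theta}(\theta R_1+R_0)$, and then $e^{in\theta}R_1$ is a symmetry too. Among the symmetries with this $R_1$ choose one of least order. The leading coefficient (\ref{Lead}) contains no factor $\theta$, so $k=\operatorname{ord}R_0-\operatorname{ord}R_1$ is positive. By (\ref{Lead}), subtracting a constant multiple of $e^{in\theta}R_1\partial^k$ lowers the order of $S$ and does not change $R_1$. This contradiction proves that $d=0$.

Finally, let $S^{(n)}$ be a nonzero element of $\mathfrak S_n$ of least order. Successive subtraction of multiples of $S^{(n)}\partial^k$ reduces any element of $\mathfrak S_n$ to zero. For $n=0$ one can take $S^{(0)}=I$. \hfill$\square$

\medskip
Next we show that no other symmetries need to be considered. The idea that finite dimensionality of the operator symmetries of each order forces higher symmetries to be linear is due to Shapovalov and Shirokov \cite{SS}; see also \cite{OP}. We give a direct proof for our system.

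\medskip\noindent
{\bf Proposition 2.} Let $K$ be transonic. Then every higher symmetry of (\ref{Lin}) has the form $F=SU+F^0(t,\theta)$, where $S$ is a quasipolynomial operator symmetry and $F^0$ is a solution of (\ref{Lin}).

\medskip\noindent
{\it Proof.} Fix $m$ and collect the entries of $S_0,\dots,S_m$ in a column $r$ of length $4(m+1)$. Write (\ref{Ev}), (\ref{Con}) as
\begin{equation}\label{PQ}
r_t=P(t,\partial)r,\qquad Q_0(t)r=0,
\end{equation}
and define $Q_{k+1}=(Q_k)_t+Q_kP$. The first equation implies $\partial_t^k(Q_0r)=Q_k(t,\partial)r$. For a fixed $t_0$, let $\mathcal V(t_0)$ be the space of smooth solutions $r(\theta)$, on an interval, of the system with constant coefficients
$$Q_k(t_0,\partial)r=0,\qquad k=0,1,2,\dots$$

A quasipolynomial element of $\mathcal V(t_0)$ is the initial value of a unique quasipolynomial solution of $r_t=Pr$. For this solution $Q_0r$ is analytic in $t$, and all its derivatives vanish at $t_0$. So $Q_0r=0$, and the solution is a symmetry.

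Consider the minors of order $4(m+1)$ formed from the rows of all the matrices $Q_k(t_0,\lambda)$. If they all vanished at $\lambda=i/2$, then $\mathcal V(t_0)$ would contain a nonzero element $e^{i\theta/2}r_0$. This is impossible by Proposition 1. Hence some minor $\chi(\lambda)$ is a nonzero polynomial. Multiplication by the adjugate matrix gives $\chi(\partial)r=0$ for all $r\in\mathcal V(t_0)$. Thus $\mathcal V(t_0)$ has finite dimension and consists of quasipolynomials. Consequently the quasipolynomial solutions of (\ref{PQ}) have a finite basis $r^1,\dots,r^d$, and for every $t_0$ their restrictions to $t=t_0$ form a basis of $\mathcal V(t_0)$.

Let $F$ be a higher symmetry of order at most $m$. Differentiating (\ref{Def}) with respect to $U_j$, we see that the matrices $S_j=\partial F/\partial U_j$ satisfy (\ref{Ev}), (\ref{Con}) with total derivatives in place of partial ones. The corresponding column $r$ therefore satisfies $Q_k(t,D_\theta)r=0$ for all $k$. If we substitute $t=t_0$ and any function $U(\theta)$, we obtain an element of $\mathcal V(t_0)$. So $r=\sum a_ir^i$, where the $a_i$ do not depend on $\theta$ after any such substitution.

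The functions $r^i(t_0,\theta)$ are analytic and linearly independent. Hence, near any point, the matrix of their $\theta$-derivatives up to some order has rank $d$. By Cramer's rule the $a_i$ are smooth functions of $t,\theta$ and finitely many $U_j$, and $D_\theta a_i=0$. This means that $a_i=a_i(t)$. The first equation in (\ref{PQ}) now gives $\sum a_i'(t)r^i=0$, so the $a_i$ are constants. Thus the matrices $\partial F/\partial U_j$ are the coefficients of a quasipolynomial symmetry $S$. The difference $F-SU$ depends only on $t,\theta$ and satisfies (\ref{Def}). \hfill$\square$

\medskip
It remains to exclude the nonzero harmonics. In the second case below we use Perron's theorem \cite[Chapter IV]{Coppel}. It states that if a continuous matrix $M(t)$ has a limit $M_\infty$ as $t\to+\infty$, then for every nonzero solution of $y'=M(t)y$ the limit of $t^{-1}\ln\|y(t)\|$ exists and is the real part of an eigenvalue of $M_\infty$.

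\medskip\noindent
{\bf Proposition 3.} Let $K$ be transonic, and let one of the following conditions hold.

(A) The set $\Omega$ contains the negative real half-axis, $K$ is real and $K\ge1$ on it, and
$$\limsup_{T\to+\infty}\frac1T\int_0^T\bigl(K(-e^{2t})-1\bigr)\,dt>0 .$$

(B) After continuation along some path in $\mathbb C\setminus\{0\}$, the function $K$ is holomorphic at $\zeta=\infty$, and its value $K_\infty$ there is different from $0$ and $1$.

\noindent
Then $\mathfrak S_n=0$ for all integers $n\ne0$.

\medskip\noindent
{\it Proof.} Suppose that $e^{in\theta}R$ is a nonzero symmetry and $n\ne0$. Continue it to the half-axis $\zeta=-e^{2t}$ in case (A), and to large positive $\zeta=e^{2t}$ in case (B). In both cases $t$ is real, and the equations keep their form because $\partial_t=2\zeta\partial_\zeta$. Replace $\partial$ by $i\nu$. We obtain a matrix $R(t,\nu)$, polynomial in $\nu$, such that
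\begin{equation}\label{Shift}
R_t=A(t,\nu+n)R-RA(t,\nu),\qquad A(t,\nu)=i\nu A_1+A_0 .
\end{equation}
By Proposition 1, $\det R(t,\nu)$ is a nonzero polynomial in $\nu$ for each $t$.

Let $H(t)>0$ be the sum of the norms of the coefficients of the polynomial $R(t,\cdot)$. Every sequence $t_k\to+\infty$ has a subsequence along which $R(t_k,\cdot)/H(t_k)$ tends to a nonzero polynomial. Along this subsequence
\begin{equation}\label{Growth}
\ln\|R(t_k,\nu)\|=\ln H(t_k)+O(1)
\end{equation}
for each $\nu$ outside a finite set. So the growth of $R$ does not depend on $\nu$. We show that this is incompatible with (\ref{Shift}).

\smallskip
{\it Case} (A). For $t\ge0$ put $\varrho(t)=\exp\int_0^t(K-1)\,dt\ge1$. Let $\nu\neq0$ be real. The solutions of $U'=A(t,\nu)U$ are the vectors $U=e^{-t}(\psi',\,i\nu\psi)^T$, where
\begin{equation}\label{Sturm}
(\varrho\psi')'=\nu^2K\varrho\,\psi .
\end{equation}
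Let $\psi_\nu$ be the solution with $\psi_\nu(0)=1$, $\psi_\nu'(0)=|\nu|$. It is positive and increasing, and $z_\nu=\psi_\nu'/\psi_\nu$ satisfies
$$z'=\nu^2-z^2+(K-1)(\nu^2-z).$$
The constants $\min(|\nu|,\nu^2)$ and $\max(|\nu|,\nu^2)$ are a subsolution and a supersolution of this equation. If $a\ge1$, then $z_\nu$ and $a^2z_\nu$ are a subsolution and a supersolution of the equation with parameter $a\nu$. The comparison theorem gives
\begin{equation}\label{Comp}
\min(|\nu|,\nu^2)\le z_\nu\le\max(|\nu|,\nu^2),\qquad z_\nu\le z_{a\nu}\le a^2z_\nu .
\end{equation}

There is also a nonzero solution $\tilde\psi$ with $\tilde\psi\ge0\ge\tilde\psi'$ on $[0,\infty)$. Indeed, by (\ref{Sturm}) the solution with $\psi(T)=0$, $\psi'(T)=-1$ has these signs on $[0,T]$. We normalize its Cauchy data at $t=0$ and pass to a limit along a sequence $T\to\infty$. The Wronskian identity has the form
$$\varrho\,\psi_\nu\bigl(z_\nu\tilde\psi+|\tilde\psi'|\bigr)={\rm const}>0 .$$
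Together with (\ref{Comp}), it shows that $\varrho\psi_\nu\tilde\psi$ and $\varrho\psi_\nu\tilde\psi'$ are bounded. We thus have a fundamental matrix
$$\Psi_\nu=e^{-t}B_\nu\begin{pmatrix}\psi_\nu&0\\0&(\varrho\psi_\nu)^{-1}\end{pmatrix},\qquad
B_\nu=\begin{pmatrix}z_\nu&\varrho\psi_\nu\tilde\psi'\\ i\nu&i\nu\varrho\psi_\nu\tilde\psi\end{pmatrix}.$$
The matrix $B_\nu$ is bounded on $[0,\infty)$ and has a constant nonzero determinant. So $B_\nu^{-1}$ is bounded too.

By (\ref{Shift}), $R=\Psi_{\nu+n}C\Psi_\nu^{-1}$, where $C=C(\nu)$ does not depend on $t$ and is invertible for all real $\nu$ outside a finite set. Up to factors bounded above and below, $\|R\|$ equals the norm of the matrix
$$\begin{pmatrix}C_{11}\,\psi_{\nu+n}/\psi_\nu& C_{12}\,\varrho\,\psi_\nu\psi_{\nu+n}\\[2pt]
C_{21}\,(\varrho\,\psi_\nu\psi_{\nu+n})^{-1}&C_{22}\,\psi_\nu/\psi_{\nu+n}\end{pmatrix}.$$
Here $\varrho,\psi_\nu,\psi_{\nu+n}\ge1$, and $C_{12}=0$ implies $C_{11}C_{22}\ne0$. Hence
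\begin{equation}\label{Alt}
\ln\|R(t,\nu)\|=O(1)+
\begin{cases}
|\ln\psi_{\nu+n}-\ln\psi_\nu|,& C_{12}(\nu)=0,\\
\ln\varrho+\ln\psi_{\nu+n}+\ln\psi_\nu,& C_{12}(\nu)\ne0 .
\end{cases}
\end{equation}

Choose $t_k\to+\infty$ so that $t_k^{-1}\ln\varrho(t_k)\to\delta\in(0,+\infty]$. Put $\psi_0=1$. By (\ref{Comp}), the functions $\nu\mapsto t_k^{-1}\ln\psi_\nu(t_k)$ are uniformly bounded and equicontinuous on compact subsets of $\mathbb R$. After passing to a subsequence, they converge to a continuous even function $\Lambda(\nu)\ge\min(|\nu|,\nu^2)$. We may also assume that (\ref{Growth}) holds and that the limits
$$L_1=\lim t_k^{-1}\ln H(t_k),\qquad L_2=\lim t_k^{-1}\ln\bigl(H(t_k)/\varrho(t_k)\bigr)$$
exist in $[-\infty,+\infty]$. By (\ref{Growth}) and (\ref{Alt}), the closed sets
$$Z_1=\{\nu:\ |\Lambda(\nu+n)-\Lambda(\nu)|=L_1\},\qquad Z_2=\{\nu:\ \Lambda(\nu+n)+\Lambda(\nu)=L_2\}$$
cover all but finitely many points of $\mathbb R$. So they cover $\mathbb R$.

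If these sets had a common point, then $L_1,L_2$ would be finite and $L_1\le L_2$. This contradicts $L_1-L_2=\delta>0$. Since $\mathbb R$ is connected, one of the two sets is the whole line. If $Z_2=\mathbb R$, then $\Lambda$ is bounded. If $Z_1=\mathbb R$, then the point $\nu=-n/2$ gives $L_1=0$, so $\Lambda$ is periodic and again bounded. But $\Lambda(\nu)\ge|\nu|$ for $|\nu|\ge1$, a contradiction.

\smallskip
{\it Case} (B). Now let $\nu$ be complex and large. The limit of $A(t,\nu)$ as $t\to+\infty$ has the eigenvalues $-(K_\infty+1)/2\pm\mu(\nu)$, where
$$\mu(\nu)=\sqrt{K_\infty\nu^2+\tfrac14(K_\infty-1)^2}
=\sqrt{K_\infty}\Bigl(\nu+\frac{(K_\infty-1)^2}{8K_\infty\nu}+O(\nu^{-3})\Bigr).$$
Apply Perron's theorem to (\ref{Shift}) and use (\ref{Growth}). We find a real number $L$ such that, at each large $\nu$, one of the four harmonic functions
$$\operatorname{Re}\bigl(\pm\mu(\nu+n)\pm\mu(\nu)\bigr)-L$$
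vanishes. Their product is zero and they are real analytic, so one of them vanishes identically. Hence $\mu(\nu+n)+\mu(\nu)$ or $\mu(\nu+n)-\mu(\nu)$ is constant. The sum is unbounded because $K_\infty\ne0$. The difference has a nonzero coefficient of $\nu^{-2}$ because $n\ne0$ and $K_\infty\ne1$. This is again a contradiction. \hfill$\square$

\medskip
Propositions 1--3 give the following statement.

\medskip\noindent
{\bf Corollary 1.} Let $K$ be transonic and satisfy (A) or (B). Then the algebra of real operator symmetries of (\ref{Lin}) is $\mathbb R[\partial]$. The higher symmetries are exactly the functions
\begin{equation}\label{All}
F=\sum_{j=0}^ma_jU_j+F^0(t,\theta),
\end{equation}
where $m\ge0$, $a_j\in\mathbb R$, and $F^0$ is a solution of (\ref{Lin}).

\section{Symmetries of plane steady gas flows}

The velocity $(u,v)$ of a plane steady irrotational isentropic flow satisfies
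\begin{equation}\label{GD}
u_y=v_x,\qquad (u^2-c^2)u_x+2uvu_y+(v^2-c^2)v_y=0 .
\end{equation}
Here $c^2=p'(\rho)$. The density is related to $\zeta=q^2=u^2+v^2$ by Bernoulli's law
$$\zeta+2h(\rho)={\rm const},\qquad h'(\rho)=p'(\rho)/\rho .$$
We work in the region $q\ne0$, $J=u_xv_y-u_yv_x\ne0$. There one can take $u,v$ as independent variables, which gives
\begin{equation}\label{Hod}
x_v=y_u,\qquad (u^2-c^2)y_v-2uvx_v+(v^2-c^2)x_u=0 .
\end{equation}
Put
$$u+iv=e^{t+i\theta},\qquad x+iy=(X+iY)e^{i\theta},\qquad K=1-\zeta/c^2 .$$
Bernoulli's law gives $d\ln\rho/dt=K-1$. For the Legendre potential $\Phi$, defined by $x=\Phi_u$, $y=\Phi_v$, the system (\ref{Hod}) becomes
\begin{equation}\label{Leg}
(\rho\Phi_t)_t+\rho K\Phi_{\theta\theta}=0,\qquad X=e^{-t}\Phi_t,\quad Y=e^{-t}\Phi_\theta .
\end{equation}
Equivalently, $X_t=-K(X+Y_\theta)$ and $Y_t=X_\theta-Y$. This is the system (\ref{Lin}).

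The passage from (\ref{GD}) to (\ref{Lin}) is a locally invertible point transformation. It therefore identifies the higher symmetries of the two systems, and also their conservation laws, modulo trivial ones. In the original variables $D_\theta$ is the operator
$$\mathcal D=\frac{(uu_x+vv_x)D_y-(uu_y+vv_y)D_x}{J}.$$
The symmetry (\ref{All}) corresponds to the generalized vector field
\begin{equation}\label{Main}
\xi\frac{\partial}{\partial x}+\eta\frac{\partial}{\partial y},\qquad
\xi+i\eta=\sum_{j=0}^ma_j(\mathcal D-i)^j(x+iy)+x^0(u,v)+iy^0(u,v),
\end{equation}
where $a_j\in\mathbb R$ and $(x^0,y^0)$ is a solution of (\ref{Hod}). The terms of the sum are the scaling, the rotation and the higher members of the series found in \cite{Kap1}. The last two terms express the superposition principle for (\ref{Hod}). We say that the list (\ref{Main}) is {\it complete} if every higher symmetry of (\ref{GD}) is equivalent to one of these fields.

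\medskip\noindent
{\bf Theorem 1.} Let $p(\rho)$ be real analytic on $(0,\infty)$, with $p>0$ and $p'>0$. Suppose that
$$\varepsilon\rho\le p(\rho)\le\rho^N$$
for some $\varepsilon,N>0$ and all large $\rho$. Then the list (\ref{Main}) is complete. This holds for every value of the Bernoulli constant and in every range of speeds.

\medskip\noindent
{\it Proof.} We have $h=p/\rho+\int p\rho^{-2}d\rho$, so the lower bound gives $h\to+\infty$ as $\rho\to\infty$. Hence there is a stagnation density $\rho_0$, and $\zeta=2h(\rho_0)-2h(\rho)$. This function is an analytic diffeomorphism of $(0,\infty)$ onto an interval $(-\infty,\zeta_{\max})$ with $0<\zeta_{\max}\le\infty$. So $K(\zeta)$ is holomorphic in a complex neighbourhood $\Omega$ of this interval, and $K(0)=1$.

For $\rho<\rho_0$ we have $0<\rho^2\zeta\le2\rho\,p(\rho_0)$. Thus $\rho^2\zeta$ tends to zero at both ends of $(0,\rho_0)$ and has an interior maximum. Since $d(\rho^2\zeta)/d\rho=-2\rho c^2K$, the function $K$ vanishes at this maximum. So $K$ is transonic.

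For $\rho>\rho_0$ we have $\zeta=-e^{2t}<0$ and $K>1$. For large $\rho$,
$$e^{2t}\le2p(\rho)/\rho_0\le2\rho^N/\rho_0 .$$
Since $d\ln\rho/dt=K-1$, the upper limit in condition (A) is at least $2/N$. It remains to apply Corollary 1. \hfill$\square$

\medskip\noindent
{\it Remark.} No convexity of $p$ is required. The theorem covers the polytropic laws with $\gamma\ge1$. It also covers every finite sum of positive powers of $\rho$ with positive coefficients in which the largest exponent is at least one.

\medskip\noindent
{\bf Theorem 2.} (a) Let $c^2=b-\frac{\gamma-1}2q^2$, where $\gamma$ and $b$ are arbitrary real numbers such that $c^2>0$ in the range considered. Then the list (\ref{Main}) is complete if and only if $\gamma\ne-1$ and $b\ne0$.

(b) Let $p=p_1(\tau-\tau_0)^{-\gamma}-a\tau^{-2}$ be a van der Waals isentrope, where $\tau=1/\rho$ and $p_1,a,\tau_0,\gamma>0$. Suppose that the densities considered, the stagnation density and a sonic density lie in one interval on which $p'(\rho)>0$. Then the list (\ref{Main}) is complete.

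\medskip\noindent
{\it Proof.} (a) We have
$$K=\frac{2b-(\gamma+1)\zeta}{2b-(\gamma-1)\zeta}.$$
If $b\ne0$ and $\gamma\ne\pm1$, this function is transonic and satisfies (B) with $K_\infty=(\gamma+1)/(\gamma-1)$. The case $\gamma=1$ is contained in Theorem 1.

If $b=0$, the Mach number and $K$ are constant. Then $\mathcal A$ itself is an operator symmetry, and it does not belong to $\mathbb R[\partial]$. If $\gamma=-1$ and $b\ne0$, we have the Chaplygin gas, for which $K_t=-2K(1-K)$. Substitution in $S_t=[\mathcal A,S]$ shows that
$$S=|K|^{-1/2}\begin{pmatrix}(1-K)\partial&-K\partial^2-1\\ \partial^2+K&-(1-K)\partial\end{pmatrix}$$
is an operator symmetry. It does not belong to $\mathbb R[\partial]$ either.

(b) The function $K$ is transonic by assumption. We have
$$c^2=\gamma p_1\tau^2(\tau-\tau_0)^{-\gamma-1}-2a/\tau,\qquad d\zeta/d\tau=2c^2/\tau .$$
Join the physical interval to a small punctured neighbourhood of $\tau=0$ by a complex path that avoids $0$, $\tau_0$ and the zeros of $\zeta$ and $c^2$. Along this path $\zeta$ is a local coordinate, so $K(\zeta)$ is continued analytically. Near $\tau=0$ the functions $\zeta=4a/\tau+O(1)$ and $c^2=-2a/\tau+O(\tau^2)$ are meromorphic. Hence $K$ is holomorphic in $1/\zeta$, and (B) holds with $K_\infty=3$. \hfill$\square$

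\medskip
A local conservation law of (\ref{Lin}) is given by a density $\Theta(t,\theta,U,\dots,U_m)$ such that $D_t\Theta$ is a total $\theta$-derivative. Densities that are themselves total $\theta$-derivatives are trivial. Write $U_j=(X_j,Y_j)^T$.

\medskip\noindent
{\bf Corollary 2.} Suppose that the list (\ref{Main}) is complete. Then, modulo trivial ones, the conserved densities are exactly
\begin{equation}\label{CL}
\rho q^2\Bigl(\sum_{j=0}^mb_jX_jY_j+Y^0X+X^0Y\Bigr),
\end{equation}
where $b_j\in\mathbb R$ and $(X^0(t,\theta),Y^0(t,\theta))$ is a solution of (\ref{Lin}).

\medskip\noindent
{\it Proof.} Since $(\rho q^2)_t=(K+1)\rho q^2$, every solution satisfies
$$(\rho q^2XY)_t=\tfrac12\bigl(\rho q^2(X^2-KY^2)\bigr)_\theta .$$
Applying this identity to $U_j$ and to $U+(X^0,Y^0)^T$, we see that the densities (\ref{CL}) are conserved.

Conversely, the variational derivative $G=\delta\Theta/\delta U$ of a conserved density satisfies $D_tG=-\mathcal A^*G$, and its linearization is formally self-adjoint \cite[Chapter 5]{Olver}. Let $\Sigma$ be the matrix that interchanges the two components. Then $-\mathcal A^*=\Sigma\mathcal A\Sigma+(K+1)I$, so $(\rho q^2)^{-1}\Sigma G$ is a higher symmetry. It has the form (\ref{All}), and self-adjointness gives $a_j=0$ for odd $j$. Thus $G$ is the variational derivative of a density (\ref{CL}). A density with zero variational derivative is trivial. \hfill$\square$

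\medskip
The upper bound on the pressure concerns densities that the flow never attains. Nevertheless, it cannot be omitted.

\medskip\noindent
{\bf Theorem 3.} There is a real analytic function $p(\rho)$ on $(0,\infty)$ with $p>0$, $p'>0$ and $\ln p\sim C\sqrt\rho$ as $\rho\to\infty$, where $C>0$, that has the following property. For a certain Bernoulli constant, the system (\ref{GD}) has a symmetry of order at most two outside the list (\ref{Main}).

\medskip\noindent
{\it Proof.} The construction uses the classical relation between the Tricomi equation and the Laplacian of the Lobachevsky plane. For $s<0$ put
$$V=-\frac5{36\sinh^2s},\qquad f=(1-e^{2s})^{1/6}\,{}_2F_1\bigl(\tfrac16,\tfrac16;1;e^{2s}\bigr),\qquad g=f'\sinh s .$$
The hypergeometric equation gives $f''=Vf$, and hence $g''=(V+1)g$. The Wronskian $W=fg'-f'g$ tends to zero as $s\to-\infty$ and satisfies
\begin{equation}\label{W}
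W'=fg,\qquad \bigl(e^s(W-fg)\bigr)'=-2e^sf'g .
\end{equation}
Define the gas parametrically by $q=g/f$ and $\rho=W/q$. Then
\begin{equation}\label{Par}
\frac{dt}{ds}=\frac W{fg}=\frac\rho{f^2},\qquad K=1+\frac{d\ln\rho}{dt}=\Bigl(\frac{ds}{dt}\Bigr)^2 .
\end{equation}
We first check that $\zeta=q^2$ extends to an analytic function of $\rho\in(0,\infty)$ with $d\zeta/d\rho<0$.

{\it Subsonic states.} For $s<0$ we have $f>0$, $f''<0$ and $f'(-\infty)=0$. So $f'<0$ and $g>0$, and (\ref{W}) gives $W>fg>0$. By (\ref{Par}), $dt/ds>0$ and $0<K<1$. Thus $d\zeta/d\rho<0$.

{\it The stagnation state.} Near $e^{2s}=0$ both $\zeta$ and $\rho$ are holomorphic in $e^{2s}$, with
$$\zeta=\bigl(\tfrac5{36}\bigr)^2e^{2s}+\dots,\qquad \rho=1-\tfrac5{36}e^{2s}+\dots$$

{\it Densities above the stagnation density.} Put $s=\sigma+i\pi/2$ with real $\sigma$. Then $V=\frac5{36}\cosh^{-2}\sigma$, so $f$ is positive, increasing and convex in $\sigma$. The functions $\hat g=g/i=f'\cosh\sigma$ and $\hat W=W/i$ are real, and (\ref{W}) gives $0<\hat W<f\hat g$. Hence $\zeta<0$ and $K>1$, and both $|\zeta|$ and $\rho$ have positive derivatives in $\sigma$. Since $V$ decays exponentially, $f'$ has a finite limit $\kappa>0$ as $\sigma\to+\infty$. It follows that $\hat W\sim f\hat g\sim\kappa^2\sigma e^\sigma/2$, and so
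\begin{equation}\label{As}
\rho\sim\kappa^2\sigma^2,\qquad \ln|\zeta|\sim2\sigma .
\end{equation}

{\it The sonic state.} The function $V$ is even, and the Frobenius exponents at $s=0$ are $1/6$ and $5/6$. So $f$ and $g$ are products of $(-s)^{1/6}$ and holomorphic functions of $\omega=(-s)^{2/3}$. The factor for $f$ is nonzero at $\omega=0$, because the hypergeometric series converges to a positive number at $1$. Thus $q$ is holomorphic in $\omega$ and equals $1/6$ at $\omega=0$. The function
$$W=f^2q'=-\tfrac23f^2\omega^{-1/2}\,\frac{dq}{d\omega}$$
is also holomorphic in $\omega$, and it is positive at $\omega=0$ by (\ref{W}). At this point, therefore, $dq/d\omega<0$, $K=0$ and $d\ln\rho/dt=-1$.

{\it Supersonic states.} From $f''=Vf$ we get $q'\sinh s=q\cosh s-q^2-\frac5{36}$. For $\omega<0$ the function $q$ is real and $s^2=-\vartheta^2$ with $\vartheta>0$. Hence
$$\dot q\sin\vartheta=q\cos\vartheta-q^2-\tfrac5{36},\qquad \dot q=dq/d\vartheta .$$
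We have $\dot q>0$ for small $\vartheta$, and $1/6<q<\cos\vartheta$ as long as $\dot q>0$. So $\dot q$ has a first zero $\vartheta_1<\pi/2$. On $(0,\vartheta_1)$ the formula (\ref{Par}) gives
$$\frac{d\ln\rho}{d\vartheta}=-\frac q{\dot q}-\frac{\dot q}q<0 .$$
Since $\dot q=O(\vartheta_1-\vartheta)$, the density decreases to zero as $\vartheta\to\vartheta_1$, while $\zeta$ stays bounded.

We can now put $p=-\frac12\int_0^\rho\rho\,\zeta'(\rho)\,d\rho$. The integral converges, $p$ is analytic, $p>0$, $p'>0$, and Bernoulli's law holds. For $\rho>1$ we have $|\zeta|\le2(p(\rho)-p(1))\le\rho|\zeta|$. By (\ref{As}), $\ln p\sim2\sqrt\rho/\kappa$.

It remains to exhibit the symmetry. By (\ref{Par}), the equation (\ref{Leg}) for $w=f\Phi$ takes the form
$$\sinh^2s\,(w_{ss}+w_{\theta\theta})=-\tfrac5{36}\,w .$$
The operator on the left is the Laplacian of the metric $(ds^2+d\theta^2)/\sinh^2s$. It commutes with the Killing field
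$$\mathcal T=\sinh s\cos\theta\,\partial_s+\cosh s\sin\theta\,\partial_\theta .$$
Since $\Phi_\theta=qY$ is a solution of (\ref{Leg}), so is $\tilde\Phi=f^{-1}\mathcal T(gY)$. After the $t$-derivatives are eliminated, the formula $SU=e^{-t}(\tilde\Phi_t,\tilde\Phi_\theta)^T$ defines a real operator symmetry $S\in\mathfrak S_1+\mathfrak S_{-1}$ of order at most two. By analytic continuation it is defined at all speeds of the flow. For the solution $\Phi=q\sin\theta$ we obtain
$$\tilde\Phi=\bigl(q\cosh s-\tfrac5{72}\bigr)\cos2\theta-\tfrac5{72}.$$
This function is not constant, because $q\cosh s\to1/6$ as $s\to0$. Hence $S\ne0$, and $SU$ is not of the form (\ref{All}). \hfill$\square$

\section{Conclusion}

For the gases of Theorem 1, and for the polytropic and van der Waals gases of Theorem 2 apart from the two stated exceptions, the formulas (\ref{Main}) and (\ref{CL}) give all local symmetries and conservation laws. For any other analytic gas with a stagnation state and a sonic state, Propositions 1 and 2 reduce the problem to finding at most one operator $S^{(n)}$ for each integer $n$. Theorem 3 shows that such operators can exist. A list of all pressure laws that admit them remains to be found. Nonlocal symmetries, which involve the velocity potential or the stream function, have not been considered here.

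\begin{thebibliography}{99}

\bibitem{Ibragimov} Ibragimov N.H. Transformation Groups Applied to Mathematical Physics. Reidel, Dordrecht, 1985.

\bibitem{Olver} Olver P.J. Applications of Lie Groups to Differential Equations. 2nd ed. Springer, New York, 1993.

\bibitem{Ovs} Ovsiannikov L.V. Group Analysis of Differential Equations. Academic Press, New York, 1982.

\bibitem{Kap1} Kaptsov O.V. Symmetries of linear and nonlinear partial differential equations. J. Sib. Fed. Univ. Math. Phys. 17:5 (2024), 570--574. arXiv:2405.17973.

\bibitem{Kap2} Kaptsov O.V. Contact germs and partial differential equations. arXiv:2404.01955.

\bibitem{CM} Chirkunov Yu.A., Medvedev S.B. Conservation laws for plane steady potential barotropic flow. European J. Appl. Math. 24:6 (2013), 789--801.

\bibitem{KM} Kiselev A.V., Manno G. On the symmetry structure of the minimal surface equation. arXiv:math/0410557.

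\bibitem{Shem} Shemarulin V.E. Higher symmetries and laws of conservation of an equation of one-dimensional planar isentropic flows of a polytropic gas. Mat. Zametki 47:3 (1990), 138--140.

\bibitem{Sheftel} Sheftel M.B. Group analysis of hydrodynamic-type systems. arXiv:math-ph/0104014.

\bibitem{OP} Opanasenko S., Popovych R.O. Generalized symmetries and conservation laws of (1+1)-dimensional Klein--Gordon equation. J. Math. Phys. 61:10 (2020). arXiv:1810.12434.

\bibitem{OBPS} Opanasenko S., Bihlo A., Popovych R.O., Sergyeyev A. Generalized symmetries, conservation laws and Hamiltonian structures of an isothermal no-slip drift flux model. arXiv:1908.00034.

\bibitem{SS} Shapovalov A.V., Shirokov I.V. Symmetry algebras of linear differential equations. Theoret. and Math. Phys. 92 (1992), 697--703.

\bibitem{Coppel} Coppel W.A. Stability and Asymptotic Behavior of Differential Equations. Heath, Boston, 1965.

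\end{thebibliography}

\end{document}
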